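# Correlation of rankings beyond two colleges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castera, Loiseau, and Pradelski (2025) show that raising the correlation of one group's priority scores makes a matching market more efficient and leaves more of that group unmatched, provided that every admission cutoff falls. They establish this proviso for two colleges and for nearly symmetric markets. We remove it in two settings. The first has any number of colleges and groups, arbitrary capacities, and logit preferences with arbitrary weights. Groups share the same marginals, and a group's correlation is the probability that a member receives one common score instead of independent ones. We prove that all cutoffs strictly decrease, so both conclusions hold unconditionally. The second setting has three colleges, Gaussian or Archimedean copulas, and arbitrary preferences, capacities, and marginals. There, a group's unmatched rate increases with its own correlation even when some cutoff rises. Counterexamples show that the first result needs restrictions on both preferences and copulas, and that the second fails with four colleges.

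## 1. Introduction

Colleges that read the same test score, or run the same screening software, tend to admit and reject the same applicants. The extent of this agreement can differ between groups of applicants, for instance when one group submits test scores more often than another.

Castera, Loiseau, and Pradelski (2025), henceforth CLP, call this *differential correlation* and derive two comparative statics. When the correlation of one group rises, more students of every group obtain their first choice (their Theorem 1). At the same time, more students of that group remain unmatched (their Theorem 2).

Both theorems assume *decreasing cutoffs*: every college lowers its admission threshold when any group's correlation rises. This is an assumption about the equilibrium, and it is hard to check. CLP prove it for two colleges, for equal capacities with uniformly random preferences, and in a neighborhood of that symmetric case. It fails in 38 of their 324 simulated three-college markets, and they leave stronger guarantees as an open problem. Markets in which many colleges differ substantially in size and popularity are therefore not covered.

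### 1.1 Our contribution

First, we prove decreasing cutoffs for **any number of colleges, any capacities, and any logit popularity weights** (Theorem 1). Groups have the same marginals and preferences, and each group's copula mixes independent and identical scores in its own proportion. All conclusions of CLP's Theorems 1 and 2 follow. When no two colleges are equally selective, the result extends to nearby copulas with densities and to nearby preferences (Corollary 1).

Second, for **three colleges** we allow arbitrary group-specific preferences and marginals, with Gaussian or Archimedean copulas (Theorem 2). A group's unmatched rate always increases with its own correlation. With two groups this is all of CLP's Theorem 2, including the markets in which their assumption fails. With one group, decreasing cutoffs holds.

Third, we show that restrictions of this kind are needed (Theorem 3). Efficiency can strictly fall with correlation under Gaussian copulas and logit preferences, already with three colleges. It can also fall under the mixture copulas if preferences are unrestricted. Theorem 2 is false for four colleges.

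### 1.2 Outline

Section 2 sets up the model. Section 3 defines the welfare metrics and derives an accounting identity for logit demand. Section 4 states the main results, Section 5 discusses related work, and Section 6 concludes. The appendix contains the remaining proofs.

## 2. Setup

### 2.1 Model

We work in the model of CLP. There are $m\ge2$ colleges with capacities $\alpha_i>0$, where $\sum_i\alpha_i<1$. A unit mass of students is split into $d$ groups with masses $\gamma_j>0$. Each student ranks all colleges and prefers any of them to being unmatched. Every list $\sigma$ is used by a positive share of every group.

A student has a score $W^i\in(0,1)$ at college $i$. Within a group, scores are independent of lists. The scores of group $j$ have continuous, strictly increasing marginal cdfs $F_j^i$ and copula $H_{\theta_j}$. Rankings are *fair* if $F^i_j$ does not depend on $j$, in which case we normalize all marginals to be uniform.

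Preferences are *logit* if there are weights $u_i>0$ with $\sum_i u_i=1$, shared by all groups, that generate the lists as follows. A student draws independent exponential times $T_i$ with rates $u_i$ and ranks the colleges by increasing $T_i$. Her favorite in a nonempty set $S$ is then $i\in S$ with probability $u_i/u(S)$, where $u(S)=\sum_{l\in S}u_l$ (Luce 1959). Equal weights give uniformly random preferences.

### 2.2 Copula families

Let $\Pi(p)=\prod_ip_i$ and $M(p)=\min_ip_i$ be the copulas of independent and of identical scores. We use three kinds of families (see Nelsen 2006).

- The **mixture family**, a subfamily of the Fréchet copulas, is $H_\theta=(1-\theta)\Pi+\theta M$ for $\theta\in[0,1]$. With probability $\theta$ a student is scored once for all colleges, and otherwise she is scored independently by each. Spearman's coefficient between any two colleges equals $\theta$.
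- The **Gaussian family** $G_\theta$ has all pairwise correlations equal to $\theta\in(-\frac1{m-1},1)$.
- A **smooth Archimedean family** is an Archimedean family with full support whose bivariate copula $C_\theta(p_1,p_2)$ is continuously differentiable on the interior of its domain, with positive partial derivatives in $\theta$, $p_1$, and $p_2$. The Clayton ($\theta>0$) and Gumbel ($\theta>1$) families are examples.

All of these are coherent in the sense of CLP, meaning that $H_\theta(p)$ increases with $\theta$. The mixture family has no joint density when $\theta>0$, whereas CLP assume one. Corollary 1 addresses this.

### 2.3 Stable matching and market clearing

Given cutoffs $P=(P^1,\dots,P^m)$, a student *passes* the colleges in $S=\{i:W^i\ge P^i\}$ and demands her favorite among them. Let $D_i$ be the mass demanding college $i$.

We use the following result of Azevedo and Leshno (2016, Lemma 1 and Theorem 1). If the marginals are atomless and the joint distribution of lists and scores has full support, then the stable matching is unique and is given by market-clearing cutoffs. No joint density is required. Since seats are scarce, market clearing means $D_i=\alpha_i$ for all $i$.

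The *admission rate* $q_i$ is the mass of students who pass college $i$. Under fair rankings, $q_i=1-P^i$. Anyone who passes a college is matched, so in equilibrium $\alpha_i\le q_i\le\sum_l\alpha_l<1$.

## 3. Welfare metrics and preliminary results

We keep the metrics of CLP. Among the students of group $j$ with list $\sigma$, let $R_j^{k,\sigma}$ be the share matched to one of their top $k$ choices. Let $R_j^\emptyset$ be the unmatched share of group $j$. *Efficiency* $E$ is the total mass of students matched to their first choice. The number of seats is fixed, so

$$\sum_j\gamma_jR_j^\emptyset=1-\sum_i\alpha_i. \tag{1}$$

Under logit preferences, $E=\sum_iu_iq_i$. For any numbering of the colleges, set $U_k=u_k+\dots+u_m$ and $U_{m+1}=0$, and define

$$\Lambda_k(D)=\sum_{i<k}D_i+\frac{U_k}{u_k}D_k .$$

**Lemma 1.** *Under logit preferences, for all score distributions and all cutoffs,*

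$$\Lambda_k(D)=q_k+I_k'+I_k'', \tag{2}$$

*where*

$$I_k'=\mathbb P\big(k\notin S\text{ and some }i<k\text{ is demanded}\big),\qquad I_k''=\mathbb E\Big[\frac{u(\{k+1,\dots,m\}\setminus S)}{u(S)}\,;\ k\in S\Big].$$

*Proof.* The left side is the expectation of $\big(u(S\cap\{1,\dots,k-1\})+U_k\mathbf 1_{k\in S}\big)/u(S)$ over nonempty $S$. The event $k\notin S$ contributes $I'_k$. On the event $k\in S$, the numerator equals $u(S)+u(\{k+1,\dots,m\}\setminus S)$. ∎

Write $D^\Pi(q)$ and $D^M(q)$ for demand under fair rankings with copulas $\Pi$ and $M$. Suppose $q_1\le\dots\le q_m$ and put $q_0=0$. Under $M$, a student passes exactly $\{l,\dots,m\}$ with probability $q_l-q_{l-1}$. Both error terms in (2) then vanish, and

$$D_i^M(q)=u_i\sum_{l\le i}\frac{q_l-q_{l-1}}{U_l},\qquad \Lambda_k\big(D^M(q)\big)=q_k. \tag{3}$$

**Proposition 1.** *Assume logit preferences. Number the colleges so that $\alpha_i/u_i$ is nondecreasing, and let $q_k^*=\Lambda_k(\alpha)$. For all copulas and marginals, the equilibrium satisfies $q_k\le q_k^*$ for every $k$, and hence $E\le\sum_ku_kq_k^*$. If rankings are fair and every group has copula $M$, then $q^*$ is the unique market-clearing vector.*

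*Proof.* The bound follows from (2). Next,

$$q^*_{k+1}-q^*_k=U_{k+1}\Big(\frac{\alpha_{k+1}}{u_{k+1}}-\frac{\alpha_k}{u_k}\Big)\ge0.$$

So $q^*$ is sorted, does not depend on how ties in $\alpha_i/u_i$ are broken, and clears the market by (3). Conversely, (3) shows that any numbering that sorts a clearing vector $q$ also sorts $\alpha_i/u_i$, and that $q_k=\Lambda_k(\alpha)$ in that numbering. ∎

Identical scores are thus the best case at every college simultaneously. This does not say whether a partial increase in correlation helps, which is the question we turn to now.

## 4. Main results

### 4.1 Comparative statics

**Theorem 1 (Any number of colleges).** *Assume fair rankings, logit preferences, and the mixture family. For all $m$, $d$, capacities, and weights, every cutoff is strictly decreasing in every $\theta_j\in[0,1]$. Consequently, for all groups $j$ and lists $\sigma$:*

1. *$R_j^{1,\sigma}$ and $E$ are strictly increasing in the correlation of every group;*
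2. *for every $k$, $R_j^{k,\sigma}$ is strictly increasing in $\theta_\ell$ for $\ell\neq j$;*
3. *if $d\ge2$, then $R_j^\emptyset$ is strictly increasing in $\theta_j$ and strictly decreasing in $\theta_\ell$ for $\ell\ne j$.*

*Proof sketch.* Order the colleges from most to least selective. Suppose that, as correlation rises, no admission rate falls but that of college $k$ stalls. By (2), the error terms of the independently scored students must then be constant in total. We show that they strictly decrease. The difficulty is that these students can gain seats at some colleges even as they become fewer. We pair each such gain with a loss at a more selective college, prove that this college has a smaller logit weight, and deduce that the loss dominates. Appendix A.1 gives the complete proof.

Theorem 1 requires no relation between size and popularity. In particular, it covers colleges with more seats than first-choice applicants. It also yields examples that satisfy all of CLP's distributional assumptions.

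**Corollary 1.** *In the setting of Theorem 1, suppose the equilibrium admission rates are pairwise distinct at all correlation levels. This holds, for example, when preferences are uniform and capacities are distinct. Then the conclusions of Theorem 1 also hold for the family $(1-\theta)\Pi+\theta G_r$, which has densities, for all $r$ close enough to $1$ and all group-specific preferences close enough to the logit ones.*

The proof is in Appendix A.2. With three colleges, the assumptions on preferences and marginals can be dropped altogether.

**Theorem 2 (Three colleges).** *Let $m=3$, let the family be Gaussian or smooth Archimedean, and let the marginals have continuous positive densities on $(0,1)$. For all capacities and all group-specific preferences:*

1. *if $d\geq2$, then $R_j^\emptyset$ is strictly increasing in $\theta_j$, and the total unmatched mass of the other groups is strictly decreasing in $\theta_j$;*
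2. *if $d=1$, then every cutoff is strictly decreasing, and efficiency is strictly increasing, in the correlation.*

*Proof sketch.* We show that if $R_j^\emptyset$ does not rise with $\theta_j$, then all cutoffs fall. Otherwise, demand would drop at the set of colleges whose cutoffs did not fall. The only force working against this drop comes from students who rank such a college last, and a copula inequality bounds it. Both parts then follow from (1). Appendix A.3 gives the complete proof.

CLP's three-college simulations have two groups and Gaussian copulas. Their Theorem 2 therefore holds in all of these markets, including the 38 in which a cutoff rises.

### 4.2 Tie-breaking

When scores are lottery numbers, $M$ is single tie-breaking and $\Pi$ is multiple tie-breaking. Under logit preferences, Proposition 1 says that a single lottery gives every student a first-choice probability at least as high as any other way of correlating the lotteries.

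Theorem 1 describes a gradual reform. Suppose a district gives a random fraction of each group a single number and gives the others independent numbers. Every increase in one of these fractions raises every student's chance of getting her first choice. It also shifts the risk of being unmatched toward the group concerned.

### 4.3 Where the comparative statics fail

**Theorem 3 (Counterexamples).**

1. *There is a market with three colleges, two groups, fair rankings, logit preferences, and the Gaussian family in which $\partial E/\partial\theta_2<0$.*
2. *Take any copula family that tends to $\Pi$ and to $M$ at the two ends of a parameter interval and has full support in between. There are markets in which raising a group's correlation*
   - *(a) lowers its own unmatched rate, with four colleges and two groups;*
   - *(b) raises a cutoff, with four colleges and one group;*
   - *(c) lowers efficiency, with five colleges and one group.*

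The proof is in Appendix A.4. Part 1 shows that the Gaussian family cannot replace the mixture family in Theorem 1. Part 2(c) shows that logit preferences cannot simply be dropped. Parts 2(a) and 2(b) show that three is the largest number of colleges for which either part of Theorem 2 holds.

## 5. Related literature

**Differential correlation.** The model, metrics, and questions are those of CLP. Their two-college theorem allows every coherent family. Our Theorem 1 gives up this generality in the copula to gain generality in the market, and Theorem 3 shows that some such trade is unavoidable. We borrow their diagonal-dominance argument for the Jacobian and their way of passing from cutoffs to welfare. Our proof of Theorem 2 extends the contradiction argument of their Theorem 3.

**Tie-breaking.** Ashlagi, Nikzad, and Romm (2019), Ashlagi and Nikzad (2020), and Arnosti (2023) compare single and multiple lotteries in large random markets. Arnosti allows schools to differ in size and popularity, in a limit with many small schools.

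The closest work is Allman, Ashlagi, and Nikzad (2023). In a continuum logit market, they show that all students prefer a single lottery to independent ones when every school has more first-choice applicants than seats. They also treat nested logit preferences with a hybrid rule. Their conclusion covers a student's whole rank distribution, which ours does not for the group whose correlation changes. On the other hand, Theorem 1 needs no popularity condition, gives monotonicity at all intermediate correlations, and lets groups differ. We claim no novelty for the comparison of the two extreme lotteries, nor for the formula for $q^*$, which is an eating computation in the manner of Bogomolnaia and Moulin (2001). Echenique and Pereyra (2026) instead let priorities depend on reported preferences.

**Algorithmic monoculture.** Following Kleinberg and Raghavan (2021), Peng and Garg (2023) compare shared and independent evaluations in a matching market. With equal capacities and uniform preferences, they show that a shared evaluation lowers the common cutoff and yields more first choices.

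## 6. Conclusion

The comparative statics of differential correlation hold in large classes of asymmetric markets, but they are not universal. Our result for arbitrarily many colleges concerns the mixture family and its neighbors. We have not settled whether cutoffs decrease for a single group with logit preferences and a Gaussian copula when $m\ge4$. We also leave open whether, for the Gaussian family, efficiency can fall with one group and exactly four colleges.

## Appendix A. Omitted proofs

### A.1 Proof of Theorem 1

Put $\theta=\sum_j\gamma_j\theta_j$. The market-clearing equation is

$$(1-\theta)D^\Pi(q)+\theta D^M(q)=\alpha. \tag{4}$$

It has a unique solution $q(\theta)$, by Section 2.3 for $\theta<1$ and by Proposition 1 for $\theta=1$. Uniqueness and compactness make $q(\theta)$ continuous. We show that each coordinate is strictly increasing.

**Step 1: The linearized system.** Fix any $q$ with $0<q_1\le\dots\le q_m<1$. In Steps 1–4, $D^M$ denotes the linear map in (3), extended to $\mathbb R^m$. The identity $\Lambda_k(D^M(x))=x_k$ then holds for all $x$.

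Let $J_\theta$ be the Jacobian in $q$ of the left side of (4). The Jacobians of $D^\Pi$ and $D^M$ both have nonpositive off-diagonal entries. Column $l$ of the first sums to $\prod_{i\ne l}(1-q_i)>0$. The second is triangular, with positive diagonal and nonnegative column sums. Hence $J_\theta$ is invertible for every $\theta\in[0,1]$. Define

$$x(\theta)=J_\theta^{-1}\big(D^\Pi(q)-D^M(q)\big).$$

**Claim.** *All coordinates of $x(\theta)$ are positive, for every $\theta\in[0,1]$.*

At $\theta=1$, equations (2) and (3) give $x_k=I'_k+I''_k>0$. Here and below, the error terms are computed under $\Pi$. If the Claim fails, continuity gives some $\theta<1$ at which

$$x\ge0\quad\text{and}\quad x_k=0\text{ for some }k.$$

Fix this $\theta$ and write $\partial=\partial_\theta+\sum_ix_i\partial_{q_i}$. By the definition of $x$, the operator $\partial$ annihilates the left side of (4).

**Step 2: Seats given up by independently scored students.** For $t\ge0$, let

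$$a_i(t)=1-q_i+q_ie^{-u_it},\qquad b_i(t)=\frac{1-e^{-u_it}}{a_i(t)},\qquad f_i(t)=u_iq_ie^{-u_it}\prod_{l\ne i}a_l(t).$$

Under $\Pi$, $f_i(t)\,dt$ is the probability that a student demands $i$ and has $T_i\in dt$. Thus $D_i^\Pi=\int_0^\infty f_i$. Logarithmic differentiation gives

$$-\partial\big[(1-\theta)f_i\big]=(1-\theta)f_ig_i,\qquad g_i(t)=\frac1{1-\theta}-\frac{x_i}{q_i}+\sum_{l\ne i}x_lb_l(t).$$

Each $b_l$ is bounded and increasing, and $x\ge0$, so $g_i$ is nondecreasing. Define

$$z_i(s)=(1-\theta)\int_s^\infty f_ig_i,\qquad z_i=z_i(0),\qquad Z_i=z_1+\dots+z_i,\qquad Z_0=0.$$

Then $z_i=-\partial[(1-\theta)D^\Pi_i]=\partial[\theta D_i^M]$. Applying $\Lambda_i$ to the vector $z$ and using (3), we obtain

$$q_i+\theta x_i=\Lambda_i(z)=Z_i+\frac{U_{i+1}}{u_i}z_i. \tag{5}$$

It follows that $Z_i>0$ for all $i\ge1$. Indeed, $Z_1=u_1(q_1+\theta x_1)>0$. For $i\ge2$, either $z_i\ge0$ and $Z_i\ge Z_{i-1}$, or $z_i<0$ and $Z_i\ge q_i$ by (5).

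For a positive integrable weight $w$ on $(0,\infty)$, let $\langle h\rangle_w$ be the $w$-weighted mean of $h$, and let $\overline w(s)=\int_s^\infty w\big/\int_0^\infty w$. We use two elementary facts.

- **(F1)** If $h(t)\le h(s)\le h(t')$ whenever $t\le s\le t'$, then $\int_s^\infty wh\ge\overline w(s)\int_0^\infty wh$. This is because the mean of $h$ after $s$ is at least its mean before $s$.
- **(F2)** If $w_1/w_2$ is nondecreasing, then $\langle h\rangle_{w_1}\ge\langle h\rangle_{w_2}$ for every bounded nondecreasing $h$. In particular, $\overline{w_1}\ge\overline{w_2}$. This is Chebyshev's covariance inequality.

By (F1),

$$z_i(s)\ge\overline{f_i}(s)\,z_i. \tag{6}$$

**Step 3: Pairing gains with losses.**

**Lemma 2.** *Suppose $l<n$, $z_l>0>z_n$, and $Z_l>Z_n$. Then $z_l(s)/z_l\ge z_n(s)/z_n$ for all $s\ge0$.*

*Proof.* By (5), $q_l+\theta x_l\ge Z_l>Z_n\ge q_n+\theta x_n$. Since $q_l\le q_n$, this forces $x_l>x_n$. Let

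$$K=\prod_{i\ne l,n}a_i,\qquad \Gamma=\frac1{1-\theta}+\sum_{i\ne l,n}x_ib_i.$$

Then $K$ is nonincreasing, $\Gamma$ is nondecreasing, and

$$g_l=\Gamma-\frac{x_l}{q_l}+x_nb_n,\qquad g_n=\Gamma-\frac{x_n}{q_n}+x_lb_l.$$

*We first show that $u_l<u_n$.* Suppose instead that $u_l\ge u_n$. The logarithmic derivative of $f_n/f_l$ is

$$\frac{u_l}{1+\frac{q_l}{1-q_l}e^{-u_lt}}-\frac{u_n}{1+\frac{q_n}{1-q_n}e^{-u_nt}}\ \ge\ 0.$$

So (F2) gives $\langle\Gamma\rangle_{f_n}\ge\langle\Gamma\rangle_{f_l}$. Put

$$\widehat K(v)=\int_0^\infty e^{-vt}K(t)\,dt,\qquad c_i=1-\frac{\widehat K(u_l+u_n)}{\widehat K(u_i)}\quad(i=l,n).$$

Since $\widehat K$ is decreasing, $0<c_l\le c_n<1$. Since $v\widehat K(v)=\int_0^\infty e^{-t}K(t/v)\,dt$ is nondecreasing in $v$, we also have $c_l\le u_n/(u_l+u_n)\le\frac12$. Direct integration gives

$$\langle b_n\rangle_{f_l}=\frac{c_l}{1-q_nc_l},\qquad \langle b_l\rangle_{f_n}=\frac{c_n}{1-q_lc_n}.$$

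Therefore

$$\langle g_n\rangle_{f_n}-\langle g_l\rangle_{f_l}\ \ge\ \frac{x_l}{q_l(1-q_lc_n)}-\frac{x_n}{q_n(1-q_nc_l)} .$$

The right side is positive, because $x_l>x_n\geq 0$ and

$$q_l(1-q_lc_n)\le q_l(1-q_lc_l)\le q_n(1-q_nc_l),$$

where the last step uses $c_l\le\frac12$. The left side is negative, because $z_l>0>z_n$. This contradiction proves $u_l<u_n$.

*We now compare the tails.* The case $s=0$ is trivial, so let $s>0$. If $g_n(s)\ge0$, then $z_n(s)\ge0$, and (6) gives $z_n(s)/z_n\le0<z_l(s)/z_l$.

Suppose that $g_n(s)<0$. The function $A=x_l/q_l-\Gamma$ is nonincreasing, and

$$A(s)\ge \frac{x_n}{q_n}-\Gamma(s)\ge-g_n(s)>0.$$

Since $b_n$ is positive and increasing on $(0,\infty)$, the ratio $A/b_n$ is at least its value at $s$ before $s$, and at most that value after $s$. Hence $h=g_l/b_n=x_n-A/b_n$ satisfies the hypothesis of (F1). With the weight $f_lb_n$, this gives $z_l(s)/z_l\ge\overline{f_lb_n}(s)$.

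Finally, $f_lb_n/f_n$ is a positive multiple of

$$\frac{e^{u_nt}-1}{q_l+(1-q_l)e^{u_lt}},$$

whose logarithmic derivative is at least $u_n-u_l>0$. By (F2) and (6),

$$\frac{z_l(s)}{z_l}\ \ge\ \overline{f_lb_n}(s)\ \ge\ \overline{f_n}(s)\ \ge\ \frac{z_n(s)}{z_n}.\qquad∎$$

**Lemma 3.** *For all $r\in\{1,\dots,m\}$ and $s\ge0$, we have $\sum_{i\le r}z_i(s)>0$.*

*Proof.* Indices with $z_i=0$ contribute nonnegatively, by (6). For the other indices, put $\rho_i=z_i(s)/z_i$. By (6), $\rho_i>0$ whenever $z_i>0$. Since all $Z_i\ge0$, these indices contribute

$$\int_0^\infty\Big(\sum_{l\le r:\ Z_{l-1}<y<Z_l}\rho_l\ -\sum_{n\le r:\ Z_n<y<Z_{n-1}}\rho_n\Big)\,dy .$$

Fix $y>0$ different from every $Z_i$. The sequence $Z_0,\dots,Z_r$ starts below $y$, so its upward and downward crossings of $y$ alternate, beginning with an upward one. Pair each downward crossing $n$ with the upward crossing $l$ just before it. Then $Z_l>y>Z_n$, and Lemma 2 gives $\rho_l\ge\rho_n$.

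The integrand is therefore nonnegative. For $0<y<Z_r$, one upward crossing is left unpaired, and the integrand is positive. ∎

**Step 4: Proof of the Claim.** Multiply (2), taken under $\Pi$, by $1-\theta$ and apply $\partial$. By (5) and $x_k=0$, the left side becomes $-\Lambda_k(z)=-q_k$. Also $\partial[(1-\theta)q_k]=-q_k$. Hence

$$\partial\big[(1-\theta)I_k'\big]+\partial\big[(1-\theta)I''_k\big]=0. \tag{7}$$

We have $I'_k=\sum_{i<k}\int_0^\infty f_i\varphi$, where $\varphi=(1-q_k)/a_k$ is positive, bounded, and increasing. Since $x_k=0$, we have $\partial\varphi=0$. Writing $\varphi(t)=\varphi(0)+\int_0^t\varphi'$, we get

$$-\partial\big[(1-\theta)I'_k\big]=\varphi(0)\sum_{i<k}z_i+\int_0^\infty\varphi'(s)\sum_{i<k}z_i(s)\,ds .$$

This is zero for $k=1$ and positive for $k\ge2$, by Lemma 3.

Next, independence gives

$$I''_k=q_k\,\mathbb E\Big[\frac{u(\{k+1,\dots,m\}\setminus S)}{u_k+u(S\setminus\{k\})}\Big].$$

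The integrand is nonincreasing in $S$ and does not depend on whether $k\in S$. Since $x\ge0$ and $x_k=0$, it follows that $\partial I''_k\le0$. Hence $-\partial[(1-\theta)I''_k]\ge I''_k\ge0$, and $I''_k>0$ when $k<m$.

As $m\ge2$, both terms in (7) are nonpositive and at least one is negative. This contradiction proves the Claim.

**Step 5: From derivatives to monotonicity.** The order of the admission rates may change with $\theta$. Fix $\theta\in[0,1)$ and a sequence $\theta_\nu\downarrow\theta$. Along a subsequence, a single numbering sorts every $q(\theta_\nu)$. By continuity it also sorts $q(\theta)$. These vectors all solve the polynomial system (4) associated with that numbering. By the implicit function theorem and the Claim, $(q(\theta_\nu)-q(\theta))/(\theta_\nu-\theta)$ converges along the subsequence to a positive vector.

Thus $q_i(\theta')>q_i(\theta)$ for all $\theta'$ slightly above $\theta$. On any closed subinterval of $[0,1]$, the continuous function $q_i$ can therefore attain its maximum only at the right endpoint. So $q_i$ is strictly increasing.

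For the consequences, $1-R_j^{k,\sigma}$ is a margin of $H_{\theta_j}$ evaluated at $(1-q_{\sigma(1)},\dots,1-q_{\sigma(k)})$. It strictly decreases when $\theta_j$ is fixed and all rates rise. For $k=1$ it equals $1-q_{\sigma(1)}$, whatever $\theta_j$ is. This gives parts 1 and 2. Part 3 follows from the case $k=m$ and (1). ∎

### A.2 Proof of Corollary 1

Under uniform preferences, $q_i=q_l$ implies $D_i=D_l$. Distinct capacities therefore give distinct rates.

If the rates are always distinct, their order is constant. Then $q'(\theta)$ is continuous on $[0,1]$, and it is positive by the Claim.

As $r\to1$, the margins of $G_r$ converge uniformly to those of $M$. Their partial derivatives converge uniformly on compact sets of interior points with distinct coordinates. This is because, given one normal coordinate $w$, each other coordinate has mean $rw$ and variance $1-r^2$.

Demand is a linear combination of margins, with coefficients continuous in the list shares. Let $r\to1$ and let the shares tend to the logit ones. By compactness and uniqueness, the equilibrium rates converge uniformly in $(\theta_1,\dots,\theta_d)$. By the implicit function formula, their derivatives in $\theta_j$ converge uniformly to $\gamma_jq'(\theta)>0$. The consequences follow as in Step 5. ∎

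### A.3 Proof of Theorem 2

For a set $A$ of colleges, let $H_A$ be the corresponding margin of $H_\theta$. Put $\delta_A=\partial H_A/\partial\theta$ and $\kappa_i^A=\partial H_A/\partial p_i$. For our families, $\delta_A>0$ when $|A|=2$, and $\kappa_i^A>0$ for $i\in A$.

**Lemma 4.** *For distinct $i,l\in\{1,2,3\}$, we have $\delta_{123}\,\kappa_i^{il}\ge\delta_{il}\,\kappa_i^{123}$. In particular, $\delta_{123}>0$.*

*Proof.* By symmetry, take $i=1$ and $l=2$.

*Archimedean case.* Associativity gives $H_{123}=C_\theta(H_{12},p_3)$. Let $C'$ be the derivative of $C_\theta$ in its first argument at this point. Then $\kappa_1^{123}=C'\kappa_1^{12}$ and $\delta_{123}=C'\delta_{12}+\partial_\theta C_\theta$, and the inequality follows.

*Gaussian case.* Let $\Phi$ and $\phi$ be the standard normal cdf and density, and put $w_i=\Phi^{-1}(p_i)$. By Plackett (1954), the derivative of a standardized normal cdf in the correlation between coordinates $i$ and $l$ equals its mixed derivative in $w_i$ and $w_l$.

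Let $B(w_2,w_3)$ be the conditional cdf of the last two coordinates, given that the first equals $w_1$. Then $\kappa_1^{123}=B(w_2,w_3)$ and $\kappa_1^{12}=B(w_2,\infty)$. Dropping the nonnegative term of the pair $(2,3)$, we also have

$$\delta_{12}=\phi(w_1)\,\partial_{w_2}B(w_2,\infty),\qquad \delta_{123}\ge\phi(w_1)\,(\partial_{w_2}+\partial_{w_3})B(w_2,w_3).$$

It therefore suffices to show that $B(w_2+s,w_3+s)/B(w_2+s,\infty)$ is nondecreasing in $s$.

The two conditional variances are equal. After rescaling $s$, the ratio is thus $\mathbb P(Y<b+s\mid X<a+s)$ for standard normals $X,Y$ with some correlation $r\in(-1,1)$. With $V$ uniform on $(0,1)$, this equals

$$\mathbb E\,\Phi\Big(\frac{b+s-rX_s}{\sqrt{1-r^2}}\Big),\qquad X_s=\Phi^{-1}\big(V\,\Phi(a+s)\big).$$

Since $\phi/\Phi$ is decreasing and $X_s\le a+s$,

$$\frac{dX_s}{ds}=\frac{(\phi/\Phi)(a+s)}{(\phi/\Phi)(X_s)}\in(0,1].$$

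Hence $s-rX_s$ is increasing in $s$, as required. ∎

The Jacobian of demand in the cutoffs is strictly diagonally dominant by columns, as in Step 1 of Appendix A.1. So the cutoffs are continuously differentiable in $\theta_j$. Let a dot denote the equilibrium derivative in $\theta_j$, and put $p_i=F_j^i(P^i)$. The derivative $\dot p_i$ has the same sign as $\dot P^i$.

*We claim that $\dot R_j^\emptyset\le0$ implies $\dot P^i<0$ for all $i$.* Assume $\dot R_j^\emptyset\le0$, and let $N=\{i:\dot P^i\ge0\}$. Since $\dot R_j^\emptyset=\delta_{123}+\sum_i\kappa_i^{123}\dot p_i$, we have

$$\sum_{i\notin N}\kappa_i^{123}\,|\dot p_i|\ \ge\ \delta_{123}>0. \tag{8}$$

So $N$ omits some college. Suppose that $N$ is nonempty.

The probability of demanding a college in $N$ is nonincreasing in the cutoffs of $N$ and nondecreasing in the other cutoffs. The movement of each cutoff therefore weakly lowers it. In particular, it weakly falls in every group other than $j$.

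For a student of group $j$ with list $(i,l,n)$, this probability is

$$Q=e_i(1-H_i)+e_l(H_i-H_{il})+e_n(H_{il}-H_{123}),$$

where $e$ is the indicator of $N$. The direct effect of correlation on $Q$ is $(e_n-e_l)\delta_{il}-e_n\delta_{123}$. If this is nonpositive, then $\dot Q\le0$.

If it is positive, then $n\in N$, $l\notin N$, and $\omega=\delta_{il}/\delta_{123}>1$. Every $h\notin N$ then lies in $\{i,l\}$, and Lemma 4 gives

$$\frac{\partial Q}{\partial p_h}=\kappa_h^{il}-\kappa_h^{123}\ge(\omega-1)\kappa_h^{123}.$$

Together with (8), this yields

$$\dot Q\le(\omega-1)\delta_{123}-(\omega-1)\sum_{h\notin N}\kappa_h^{123}|\dot p_h|\le0.$$

Finally, some list has $l\in N$ and $n\notin N$, and for it $\dot Q\le-\delta_{il}<0$. Total demand for $N$ thus strictly falls, contradicting market clearing. This proves the claim.

If $d=1$, then $\dot R_1^\emptyset=0$ by (1). All cutoffs fall, so efficiency rises. If $d\ge2$ and $\dot R_j^\emptyset\le0$, all cutoffs fall, so the unmatched rate of every other group strictly falls. This contradicts (1). Hence $\dot R_j^\emptyset>0$, and (1) gives the statement about the other groups. ∎

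### A.4 Proof of Theorem 3

**Part 1.** Fix logit weights and rates $q_1<q_2<q_3$. Set $\theta_2=0$, and define the capacities as the demand at $q$. With $J$ the Jacobian of total demand in $q$,

$$\frac{\partial E}{\partial\theta_2}=-\gamma_2\,u^{\top}J^{-1}\,\partial_\theta D^{G_\theta}(q)\big|_{\theta=0}.$$

As $\theta_1\to1$ and $\gamma_2\to0$, $J$ tends to the matrix of $D^M$, as in Appendix A.2. By (3), $u^\top J^{-1}$ then tends to $y^\top$, where $y_i=U_i+U_{i+1}$.

Now $y^\top D=\mathbb E\,v(S)$, where $v(S)=\sum_{i\in S}u_iy_i/u(S)$ and $v(\emptyset)=0$. It suffices to choose $u$ and $q$ so that $\partial_\theta\mathbb E\,v(S)>0$ at $\theta=0$. By Plackett's identity, this derivative equals

$$\sum_{i<l}\phi(w_i)\phi(w_l)\,\mathbb E\big[v(S'\cup\{i,l\})-v(S'\cup\{i\})-v(S'\cup\{l\})+v(S')\big],$$

where $S'=S\setminus\{i,l\}$ and $w_i=\Phi^{-1}(1-q_i)$.

Let $u\to(0,\frac12,\frac12)$, and let every $q_i\to\frac9{10}$. The limiting values of $v$ are:

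| $S$ | 1 | 2 | 3 | 12 | 13 | 23 | 123 |
|---|---|---|---|---|---|---|---|
| $v(S)$ | 2 | 3/2 | 1/2 | 3/2 | 1/2 | 1 | 1 |

The three second differences sum to $1$ when the third college is passed, and to $-5$ when it is not. The derivative therefore tends to $\phi(\Phi^{-1}(\frac1{10}))^2\,(\frac9{10}-\frac5{10})>0$. Choose $u$ and $q$ close to these limits, and then choose $\theta_1$ close to $1$ and $\gamma_2$ close to $0$.

**Part 2.** We describe two limiting markets and then perturb them. Each has three types of students, of mass $\frac13$ each. We write $q$ for the rates that clear the market under $\Pi$, and $t$ for those that clear it under $M$.

*Market I.* Group 1 has uniform marginals and consists of two types, with lists $(2,4,1,3)$ and $(1,2,3,4)$. Group 2 is the third type. Its score at college 3 is uniform, and it never passes another college. Rates refer to group 1. Take

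$$3\alpha=\Big(\frac{17}{32},\frac34,\frac{369}{320},\frac{147}{320}\Big),\quad q=\Big(\frac12,\frac12,\frac9{10},\frac78\Big),\quad t=\Big(\frac{17}{32},\frac{41}{64},\frac{287}{320},\frac{639}{640}\Big).$$

Direct computation gives $D^\Pi(q)=\alpha$. Near $t$,

$$3D^M=(t_1,\ 2t_2-t_1,\ 2t_3-t_2,\ 2t_4-t_2-t_3),$$

so $D^M(t)=\alpha$. The unmatched rate of group 1 is $\frac1{320}$ under $\Pi$ and $\frac1{640}$ under $M$. This is the limiting case of (a).

*Market II.* There is one group, with lists beginning $(5,2,4)$, $(1,2,3,4)$, and $(3,4)$. Take

$$3\alpha=\Big(\frac12,\frac34,\frac98,\frac58,0\Big),\quad q=\Big(\frac12,\frac12,\frac9{10},1,0\Big),\quad t=\Big(\frac12,\frac58,\frac78,1,0\Big).$$

Again $D^\Pi(q)=\alpha$. Near $t$,

$$3D^M=(t_1,\ 2t_2-t_1-t_5,\ 2t_3-t_2,\ 3t_4-t_2-2t_3,\ t_5),$$

so $D^M(t)=\alpha$. Efficiency is $\frac7{15}$ under $\Pi$ and $\frac{11}{24}<\frac7{15}$ under $M$. This is the limiting case of (c). Deleting college 5 leaves a four-college market in which the rate of college 3 falls from $\frac9{10}$ to $\frac78$. This is the limiting case of (b).

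*Perturbation.* Perturb the list shares so that all are positive, and move $q$ slightly to an interior point $\tilde q$. Let $\tilde\alpha=D^\Pi(\tilde q)$.

The coordinates of $t$ are distinct. So near $t$, the perturbed $D^M$ is still an invertible linear map, and it takes the value $\tilde\alpha$ at some $\tilde t$ close to $t$. The point $\tilde t$ is interior. This is clear in Market I. In the one-group markets, its smallest coordinate is a positive capacity divided by a first-choice share, and its largest coordinate is $\sum_i\tilde\alpha_i<1$.

In Market I, give group 2 any fixed copula of the family with full support, and marginal cdf $w^\varepsilon$ at colleges 1, 2, and 4. As $\varepsilon\to0$, its demand converges to the limiting one, uniformly near $\tilde q$ and near $\tilde t$.

Now take $\varepsilon$ small, and take parameters $\theta<\theta'$ for group 1 with $H_\theta$ close to $\Pi$ and $H_{\theta'}$ close to $M$. Define the capacities as the demand at $\tilde q$ under $H_\theta$. They are close to $\tilde\alpha$, and $\tilde q$ is the equilibrium at $\theta$.

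On a small ball around $\tilde t$, demand under $H_{\theta'}$ is continuous and uniformly close to the invertible linear map above. By Brouwer's theorem, the ball contains a market-clearing vector. By full support, it is the equilibrium at $\theta'$. The strict inequalities of the limiting markets therefore persist. ∎
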